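\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Energy exchange without normal form]{On the energy exchange between two
resonant modes: a proof without normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\'ebert and Villegas-Blas showed that, for the equation
$$i\psi_t=-\psi_{xx}\pm 2\cos 2x\ |\psi|^2\psi,\quad x\in S^1,\ t\in\R,$$
the datum $\e(\cos x+\sin x)$ produces a beating between the modes $e^{ix}$ and
$e^{-ix}$. We deduce their theorem from a symmetry, the conservation of mass and
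energy, and one scalar differential equation. The argument also shows that the
solution stays concentrated on these two modes for all time, and it describes the
beating for $|t|\ll\e^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}

For a nonlinear Schr\"odinger equation on the circle $S^1=\R/2\pi\Z$,
$$i\psi_t=-\psi_{xx}+V\psi+g(x,\psi,\bar\psi),$$
the linear frequencies come in pairs that are equal or asymptotically equal. For
typical potentials $V$ and small smooth data, Bambusi and Gr\'ebert \cite{BG06}
proved that the total action of each pair is almost conserved for very long times.
This leaves room for an exchange inside a pair. Gr\'ebert and Villegas-Blas
\cite{GV10} exhibited such an exchange for the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
i\psi_t&=-\psi_{xx}+2\sigma\cos 2x\ |\psi|^2\psi,\quad x\in S^1,\ t\in\R,\\
\psi(0,x)&=\e(\cos x+\sin x),
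\end{array}\right.
\end{equation}
where $\sigma=\pm1$ and $\e>0$ is small. Their proof rests on a Birkhoff normal
form, a classification of resonant monomials and a bootstrap argument. Normal forms
also underlie the later work on beating for the quintic equation \cite{GT12,HP17}
and for cubic systems \cite{GPT13}. Our purpose is to show that \eqref{cauchy} needs
none of these tools.

We use only the standard Cauchy theory (see \cite[Chap.~5]{Bou99}): the problem
\eqref{cauchy} has a unique solution $\psi\in C(\R;H^1(S^1))$, and the mass and the
energy
$$N(\psi)=\int|\psi|^2\,dx,\qquad
H(\psi)=\int|\psi_x|^2\,dx+\sigma\int\cos 2x\ |\psi|^4\,dx$$
are constant along it. Integrals are over $S^1$, with $dx$ of total mass one, and
$\psi(t,x)=\sum_{k\in\Z}\hat\psi_k(t)e^{ikx}$. All constants implied by $O(\cdot)$
are absolute.

\begin{theorem}\label{main}
Let $0<\e\le 1/2$. For every $t\in\R$ the solution of \eqref{cauchy} satisfies
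\begin{align}
|\hat\psi_1(t)|^2+|\hat\psi_{-1}(t)|^2&=\e^2+O(\e^4),\label{sum}\\
|\hat\psi_1(t)|^2-|\hat\psi_{-1}(t)|^2&=\sigma\e^2\sin 2\e^2t+O(\e^5|t|).\label{diff}
\end{align}
\end{theorem}

Theorem 1.1 of \cite{GV10} gives these two formulas for $|t|\le\e^{-9/4}$, with
errors $O(\e^3)$ and $O(\e^{9/4})$. On that interval our errors are $O(\e^4)$ and
$O(\e^{11/4})$, so Theorem \ref{main} contains it.

The proof comes from two observations. First, the solution has only odd Fourier
modes, and among these the modes $\pm1$ have the lowest frequency. The conservation
laws then prevent the mass from leaving them. Second, in the basis
$(\cos x,\sin x)$ the two remaining modes are uncoupled at leading order. They
oscillate with frequencies close to $1+\sigma\e^2$ and $1-\sigma\e^2$, and
\eqref{diff} is the beat between these frequencies.

The method behind the first observation is known. Bambusi and Sacchetti \cite{BS07}
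used mass and energy to keep solutions of a double-well equation near the two lowest
eigenstates for all time, and then compared them with a two-mode system. Burq,
G\'erard and Tzvetkov \cite{BGT02} combined the same conservation laws with a
symmetry in order to follow an excited state on the sphere. Our last step, a linear
equation for a quadratic quantity, is a complex form of the last step of
\cite{GV10}. The contribution of this note is to notice that these ideas, together
with the above choice of basis, settle \eqref{cauchy} directly. No result of these
papers is used.

Section \ref{cons} bounds the modes other than $\pm1$ and gives \eqref{sum}. In
Section \ref{dyn} we derive \eqref{diff}. Other data and other coefficients are
discussed in Section \ref{gen}.

\section{The conservation laws}\label{cons}

Split the solution as
$$\psi=v+w,\qquad v=\hat\psi_1e^{ix}+\hat\psi_{-1}e^{-ix}.$$
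Since $N(\psi)=\e^2$, we have
\begin{equation}\label{v}
|\hat\psi_1|^2+|\hat\psi_{-1}|^2=\e^2-\|w\|_{L^2}^2,\qquad
\|v\|_{L^\infty}\le|\hat\psi_1|+|\hat\psi_{-1}|\le\sqrt2\,\e.
\end{equation}

\begin{proposition}\label{conf}
For $0<\e\le1/2$ and all $t\in\R$, one has $\|w(t)\|_{L^\infty}\le2\e^2$.
\end{proposition}

\begin{proof}
The function $-\psi(t,x+\pi)$ also solves \eqref{cauchy}, so it equals $\psi(t,x)$
by uniqueness. Hence $\hat\psi_k=0$ for every even $k$, in particular for $k=0$.
The finite quantity
$$D:=\int\big(|\psi_x|^2-|\psi|^2\big)\,dx
=\sum_{|k|\ge3,\ k\text{ odd}}(k^2-1)|\hat\psi_k|^2$$
therefore controls $w$. Indeed, by the Cauchy--Schwarz inequality,
\begin{equation}\label{w}
\|w\|_{L^\infty}^2\le D\sum_{|k|\ge3,\ k\text{ odd}}\frac1{k^2-1}
=D\sum_{m\ge1}\frac1{2m(m+1)}=\frac D2.
\end{equation}
Now $H-N=D+\sigma\int\cos2x\ |\psi|^4\,dx$ is conserved. It vanishes at $t=0$,
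because $D(0)=0$ and $\int\cos2x\,(1+\sin2x)^2\,dx=0$. Using \eqref{v} and
\eqref{w}, we obtain
\begin{equation}\label{absorb}
D\le\int|\psi|^4\,dx\le\e^2\|\psi\|_{L^\infty}^2
\le2\e^2\big(\|v\|_{L^\infty}^2+\|w\|_{L^\infty}^2\big)\le4\e^4+\e^2D.
\end{equation}
As $\e^2\le1/4$, this gives $D\le8\e^4$, and \eqref{w} concludes the proof.
\end{proof}

Since $\|w\|_{L^2}\le\|w\|_{L^\infty}$, estimate \eqref{sum} follows from
\eqref{v} and Proposition \ref{conf}.

\section{Dynamical consequences}\label{dyn}

Write $v=a\cos x+b\sin x$, that is
$$a=2\int\psi\cos x\,dx,\qquad b=2\int\psi\sin x\,dx,\qquad
\hat\psi_{\pm1}=\tfrac12(a\mp ib).$$
Then $a(0)=b(0)=\e$ and, by \eqref{sum},
\begin{equation}\label{ab}
|a|^2+|b|^2=2\big(|\hat\psi_1|^2+|\hat\psi_{-1}|^2\big)=2\e^2+O(\e^4),\qquad
|\hat\psi_1|^2-|\hat\psi_{-1}|^2=\Im(\bar ab).
\end{equation}

\begin{lemma}\label{osc}
For $0<\e\le1/2$ and all $t\in\R$,
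$$i\dot a=(1+\sigma|a|^2)\,a+O(\e^4),\qquad i\dot b=(1-\sigma|b|^2)\,b+O(\e^4).$$
\end{lemma}

\begin{proof}
By \eqref{v} and Proposition \ref{conf}, $|\psi|^2\psi=|v|^2v+O(\e^4)$ uniformly in
$t$ and $x$. Testing \eqref{cauchy} against $2\cos x$ and $2\sin x$ thus gives
\begin{align*}
i\dot a&=a+4\sigma\int\cos2x\,\cos x\ |v|^2v\,dx+O(\e^4),\\
i\dot b&=b+4\sigma\int\cos2x\,\sin x\ |v|^2v\,dx+O(\e^4).
\end{align*}
In the expansion of $|v|^2v$, every term other than $|a|^2a\cos^3x$ and
$|b|^2b\sin^3x$ is a multiple of $\cos^2x\sin x$ or of $\cos x\sin^2x$. It remains
to note that
$$4\int\cos2x\ \cos^jx\ \sin^{4-j}x\,dx=
\begin{cases}1&\text{if }j=4,\\ 0&\text{if }j=1,2,3,\\ -1&\text{if }j=0.\end{cases}$$
For $j=1,3$ the integrand is odd, and for $j=2$ it is the derivative of
$\frac1{24}\sin^32x$. For $j=4,0$, use $4\cos^4x=(1+\cos2x)^2$ and
$4\sin^4x=(1-\cos2x)^2$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Set $z=\bar ab$. Since
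$a,b=O(\e)$, Lemma \ref{osc} and \eqref{ab} give
$$\dot z=i\sigma\big(|a|^2+|b|^2\big)z+O(\e^5)=2i\sigma\e^2z+O(\e^5).$$
The derivative of $e^{-2i\sigma\e^2t}z$ is therefore $O(\e^5)$, so that
\begin{equation}\label{z}
z(t)=z(0)\,e^{2i\sigma\e^2t}+O(\e^5|t|).
\end{equation}
Here $z(0)=\e^2$, and by \eqref{ab} the imaginary part of \eqref{z} is
\eqref{diff}. \qed

\section{Generalizations and comments}\label{gen}

\begin{itemize}
\item The journal version \cite{GV11} considers data
$\psi(0,x)=\e(Ae^{ix}+Be^{-ix})$ and times of order $\e^{-5/2}$. The proof above
covers this setting. Take $A,B\in\mathbb C$ and rescale $\e$ so that
$|A|^2+|B|^2=1$. At $t=0$ we now have
$|H-N|\le\e^2\|\psi(0)\|_{L^\infty}^2\le2\e^4$, so \eqref{absorb} becomes
$D\le6\e^4+\e^2D$, which still gives $D\le8\e^4$. Hence \eqref{sum} and \eqref{z}
hold, with $z(0)=i\e^2(\bar A+\bar B)(A-B)$, and
\begin{align*}
|\hat\psi_1(t)|^2-|\hat\psi_{-1}(t)|^2
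={}&\e^2\big(|A|^2-|B|^2\big)\cos2\e^2t\\
&+2\sigma\e^2\Im(\bar AB)\sin2\e^2t+O(\e^5|t|).
\end{align*}

\item Let $p\ge1$ be an integer, $\gamma>0$ and $x_0\in\R$. If $\psi$ solves
\eqref{cauchy}, then $p\gamma^{-1/2}\psi(p^2t,p(x-x_0))$ solves the same equation
with $2\cos2x$ replaced by $2\gamma\cos2p(x-x_0)$. Theorem \ref{main} thus yields a
beating between the modes $p$ and $-p$ for every nonzero real coefficient of the
form $\alpha\cos2px+\beta\sin2px$.

\item The symmetry $\psi(x+\pi)=-\psi(x)$ serves only to remove the mode $0$, which
would enter $D$ with a negative sign. Some of the variants suggested in the closing
comments of \cite{GV10}, such as adding even modes to the datum, break this
symmetry. They are not part of the theorem, and we do not treat them here.

\item In the notation of \cite{GV10}, $z=L_1+iM_1$. There the equations for $L_1$
and $M_1$ are read off from the normal form. Here they are obtained in the original
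variables, because the cubic interactions among the modes $\pm1$ are all resonant
and every other term of the nonlinearity contains the small factor $w$ or $\bar w$.
\end{itemize}

\end{document}
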